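\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\mathbb{C}_\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OM}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\koba}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Homeo}{\mathsf{Homeo}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Visibility and boundary topology]{Visibility of planar domains and the topology of the boundary}
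\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandel, Gorai, Maitra and Sarkar showed that a hyperbolic planar domain is a visibility domain if its boundary is locally connected off a totally disconnected set, and they conjectured the converse. We prove the following.
\begin{itemize}
\item[(i)] The conjecture is false, and no topological condition characterizes visibility.
\item[(ii)] The homeomorphisms of the sphere that carry a given domain to a visibility domain form the whole group, a dense meagre set, or the empty set. We characterize each case. This gives the optimal topological sufficient condition for visibility, and the optimal necessary one.
\item[(iii)] If the boundary components are locally connected, then visibility holds once the prime ends admitting a cone in the domain have positive $\omega$-Hausdorff measure in every arc, where $\int_0\omega(t)\,dt/(t\log(1/t))<\infty$. This integral test is sharp.
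\item[(iv)] A similar classification holds for the continuous extension of biholomorphisms.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Bharali and Zimmer \cite{BZ17,BZ23}, adapting an idea of Eberlein and O'Neill \cite{EO}, studied domains in which Kobayashi almost-geodesics running between two boundary points must pass through a fixed compact set. In the plane, this visibility property is closely tied to topology. By Bracci--Nikolov--Thomas \cite[Corollary~3.4]{BNT}, a bounded simply connected domain has it exactly when its boundary is locally connected. Chandel--Gorai--Maitra--Sarkar \cite{CGMS} removed the boundedness assumption. They also found a topological sufficient condition for domains of arbitrary connectivity, conjectured that it is necessary, and used it to generalize Carath\'eodory's extension theorem. Related conditions appear in the recent work of Rawat--Sarkar \cite{RS} on the Denjoy--Wolff property.

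In this paper we disprove the conjecture, and determine exactly what the topology of a planar domain says about visibility and about continuous extension. We begin with the definitions. Domains lie in the Riemann sphere $\Cs$, which carries the spherical distance $\sigma$, and boundaries are taken in $\Cs$. We write $\koba_\OM$ for the Kobayashi (hyperbolic) distance and $\kappa_\OM$ for its density, with $\kappa_\D(0)=1$. We put $\T=\bdy\D$. Arcs of $\T$ are always non-degenerate.

\begin{definition}
Let $\OM$ be a hyperbolic domain, $\lambda\ge1$ and $\kappa\ge0$. A \emph{$(\lambda,\kappa)$-almost-geodesic} is an absolutely continuous path $\gamma$ in $\OM$ that has hyperbolic speed at most $\lambda$ almost everywhere and satisfies
\[
\lambda^{-1}|s-t|-\kappa\le\koba_\OM(\gamma(s),\gamma(t))\le\lambda|s-t|+\kappa .
\]
We call $\OM$ a \emph{visibility domain} if, for all $\lambda,\kappa$ and all distinct $p,q\in\bdy\OM$, some compact subset of $\OM$ meets every $(\lambda,\kappa)$-almost-geodesic that starts sufficiently near $p$ and ends sufficiently near $q$. If this is required only of geodesics (the case $\lambda=1$, $\kappa=0$), we call $\OM$ a \emph{geodesic visibility domain}.
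\end{definition}

For $\OM\subset\C$ this agrees with the definition through the end compactification used in \cite{BZ23,CGMS}; see Subsection~\ref{ss:metric}.

Let $K$ be a non-degenerate component of $\Cs\setminus\OM$. Then $\Cs\setminus K$ is a simply connected domain. A \emph{chart at $K$} is a Riemann map $\phi:\D\to\Cs\setminus K$. Given a chart, we always write
\[
G=\phi^{-1}(\OM),\qquad E=\D\setminus G .
\]
Thus $\T$ is the circle of prime ends of $\Cs\setminus K$, and $E$ represents the other complementary components.

\begin{definition}
Given a chart, a point $\zeta\in\T$ is
\begin{itemize}
\item \emph{free} if $\zeta\notin\overline E$;
\item \emph{almost free} if some neighbourhood of $\zeta$ meets $E$ in an at most countable set;
\item \emph{conically free} if, for some $c>0$, the disc $D(r\zeta,c(1-r))$ lies in $G$ for all $r<1$ close to $1$;
\item \emph{radially free} if $r\zeta\in G$ for all $r<1$ close to $1$.
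\end{itemize}
\end{definition}

We use three conditions on $\OM$. Each is preserved by homeomorphisms of $\Cs$, and each implies the next (Lemma~\ref{L:inv}).
\smallskip

\noindent{\bf Condition F.} Every component of $\bdy\OM$ is locally connected, and in every chart the free points are dense in $\T$.
\smallskip

\noindent{\bf Condition AF.} Every component of $\bdy\OM$ is locally connected, and in every chart the almost free points are dense in $\T$.
\smallskip

\noindent{\bf Condition P.} $\bdy\OM$ is a \emph{Peano compactum}: its components are locally connected, and for each $\eps>0$ only finitely many of them have diameter greater than $\eps$.

\subsection{Visibility of planar domains}
The theorem that we improve is the following.

\begin{result}[{\cite[Theorem~1.13]{CGMS}}]\label{R:CGMS}
Let $\OM\subset\C$ be a hyperbolic domain. Assume that, outside a totally disconnected set $S$, each point of $\bdy\OM\cap\C$ is a point of local connectedness of $\bdy\OM\cap\C$ and lies in a non-degenerate component of it. Then $\OM$ is a visibility domain.
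\end{result}

The conjecture in \cite{CGMS} is that the converse holds. Let $\Homeo$ be the group of homeomorphisms of $\Cs$ with the topology of uniform convergence. This topology comes from the complete metric $\sup\sigma(h_1,h_2)+\sup\sigma(h_1^{-1},h_2^{-1})$, so $\Homeo$ is a Baire space. Our main result is as follows.

\begin{theorem}\label{T:main}
Let $\OM\subset\Cs$ be a hyperbolic domain, and let $\mathcal V(\OM)$ be the set of $h\in\Homeo$ for which $h(\OM)$ is a visibility domain.
\begin{itemize}
\item[(i)] If $\OM$ satisfies Condition~F, then $\mathcal V(\OM)=\Homeo$.
\item[(ii)] If $\OM$ satisfies Condition~P but not Condition~F, then $\mathcal V(\OM)$ is dense and meagre.
\item[(iii)] If $\OM$ does not satisfy Condition~P, then $\mathcal V(\OM)$ is empty.
\end{itemize}
The same statements hold for geodesic visibility, and hence for weak visibility (the case $\lambda=1$).
\end{theorem}

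So, among all conditions invariant under homeomorphisms of the sphere, Condition~F is the weakest that implies visibility, and Condition~P is the strongest that follows from it. Case (ii) occurs (Example~\ref{X:disc}). Therefore the conjecture is false, and no change of the topological hypothesis can repair it.

The hypothesis of Result~\ref{R:CGMS} implies Condition~F. The two are equivalent when all boundary components are points or Jordan curves (Proposition~\ref{P:compare}). For such domains, the conjecture becomes true if one assumes visibility of \emph{every} homeomorphic image. In general even this version fails (Example~\ref{X:tree}).

In case (ii), visibility depends on the geometry of $\OM$. We do not give a necessary and sufficient condition there, but we prove a sufficient one with a sharp threshold. A \emph{gauge} is a continuous increasing function $\omega$ with $\omega(0)=0$, and $\mathcal H^\omega$ denotes its Hausdorff measure.

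\begin{theorem}\label{T:gauge}
Let $\omega$ be a gauge, and consider the condition
\begin{equation}\label{E:test}
\int_0\frac{\omega(t)}{t\log(1/t)}\,dt<\infty .
\end{equation}
\begin{itemize}
\item[(a)] Assume \eqref{E:test}. Let $\OM$ be a hyperbolic domain whose boundary components are locally connected. Suppose that each non-degenerate complementary component has a chart in which the conically free points of every arc form a set of positive $\mathcal H^\omega$-measure. Then $\OM$ is a visibility domain.
\item[(b)] If \eqref{E:test} fails and $\omega(t)/\sqrt t$ is non-increasing near $0$, then there is a domain that satisfies all the other hypotheses of {\rm(a)} and is not a visibility domain.
\end{itemize}
\end{theorem}

For example, positive length or positive Hausdorff dimension in every arc suffices. The gauge $(\log\log(1/t))^{-s}$, $s>0$, suffices if and only if $s>1$.

\subsection{Continuous extension of biholomorphisms}
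By \cite[Theorem~1.15]{CGMS}, a biholomorphism $D\to\OM$ between hyperbolic domains in $\C$ extends continuously to the end compactifications if $\OM$ is as in Result~\ref{R:CGMS} and $\bdy D\cap\C$ is locally connected with Jordan curves as components. We weaken both assumptions.

Call a homeomorphism between domains \emph{tame} if, for every $\eps>0$, there is $\delta>0$ such that connected sets of diameter less than $\delta$ have images of diameter less than $\eps$. A \emph{generalized Jordan domain} is a domain satisfying Condition~P whose boundary components are points or Jordan curves. All circle domains are of this kind.

\begin{theorem}\label{T:ext}
Let $\OM$ be a hyperbolic domain whose boundary components are locally connected. Suppose that each non-degenerate complementary component has a chart in which the radially free points of every arc form a set of positive length. Then every biholomorphism $f:D\to\OM$, from any domain $D\subset\Cs$, is tame. If $D$ is a generalized Jordan domain, then $f$ extends continuously to $\overline D$.
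\end{theorem}

Say that $\OM$ has the \emph{Carath\'eodory property} if there is a biholomorphism from a generalized Jordan domain onto $\OM$, and every biholomorphism from a generalized Jordan domain onto $\OM$ extends continuously to the closure.

\begin{theorem}\label{T:exttop}
Let $\OM$ be a hyperbolic domain, and let $\mathcal C(\OM)$ be the set of $h\in\Homeo$ for which $h(\OM)$ has the Carath\'eodory property.
\begin{itemize}
\item[(i)] If $\OM$ satisfies Condition~AF, then $\mathcal C(\OM)=\Homeo$.
\item[(ii)] If $\OM$ satisfies Condition~P but not Condition~AF, then $\mathcal C(\OM)$ and its complement are both dense.
\item[(iii)] If $\OM$ does not satisfy Condition~P, then $\mathcal C(\OM)$ is empty.
\end{itemize}
\end{theorem}

Section~\ref{S:move} contains the topological constructions. Theorems~\ref{T:main} and~\ref{T:gauge} are proved in Section~\ref{S:vis}. Theorems~\ref{T:ext} and~\ref{T:exttop} are proved, and compared with earlier work, in Section~\ref{S:ext}.

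\section{Preliminaries}

\subsection{The inner distance}
For a domain $D$, let $\rho_D(z,w)$ be the infimum of the diameters of the paths in $D$ joining $z$ to $w$. This is the Mazurkiewicz distance. Using connected sets in place of paths gives the same number. A homeomorphism between domains is tame exactly when it is uniformly continuous for these distances. Uniformly continuous homeomorphisms are tame, and so are compositions and restrictions of tame maps.

\begin{result}[Luo--Yao {\cite[Theorems~4 and~2.1]{LY}}]\label{R:LY}
A domain $D\subset\Cs$ satisfies Condition~P if and only if $(D,\rho_D)$ is totally bounded. It is a generalized Jordan domain if and only if each boundary point has arbitrarily small open neighbourhoods whose intersections with $D$ are connected.
\end{result}

By compactness, the last property says that $\rho_D$ and $\sigma$ are uniformly equivalent on $D$. Hence a tame map on a generalized Jordan domain extends continuously to the closure. Also, a tame image of a domain satisfying Condition~P satisfies Condition~P.

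\subsection{Topological results}
We use the following classical facts. Here $K$ is a component of $\Cs\setminus\OM$ and, if $K$ is non-degenerate, $\phi$ is a chart at $K$.
\begin{itemize}
\item[(C1)] The sets $\bdy K$ are the components of $\bdy\OM$, and $\diam K$ is small when $\diam\bdy K$ is small. The components of $E$ are the preimages of the other complementary components, so they are compact.
\item[(C2)] (Carath\'eodory; see \cite[Theorem~2.1]{Pom}.) If $\bdy K$ is locally connected, then $\phi$ extends continuously to $\overline\D$. The extension is not constant on any arc.
\item[(C3)] (Koebe.) The map $\phi^{-1}$ is tame. This is also the case $\OM=\D$ of Theorem~\ref{T:ext}, whose proof does not use it.
\item[(C4)] (Zoretti; see \cite[Chapter~VI]{Why}.) Given $o\in\OM$, every neighbourhood of $K$ contains a Jordan curve in $\OM$ that separates $K$ from $o$.
\end{itemize}

A sequence of continua or paths is \emph{long} if their diameters have a positive lower bound. It \emph{leaves $\OM$} if each compact subset of $\OM$ meets only finitely many of its terms.

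\begin{lemma}\label{L:sweep}
Suppose that the components of $\bdy\OM$ are locally connected. Let $(Y_n)$ be a long sequence of continua that leaves $\OM$. Assume that the $Y_n$ either lie in $\OM$ or are distinct components of $\Cs\setminus\OM$. Then there is a non-degenerate complementary component $K$ with the following property. For every chart $\phi$ at $K$ there are an arc $I\subset\T$ and a subsequence along which the sets $\phi^{-1}(Y_n)$ tend uniformly to $\T$ and meet every radius ending in $I$.
\end{lemma}

\begin{proof}
Pass to a subsequence converging in the Hausdorff distance. The limit is a non-degenerate continuum outside $\OM$, so it lies in a non-degenerate component $K$. For large $n$ the set $Y_n$ misses $K$, and the continua $\phi^{-1}(Y_n)$ tend uniformly to $\T$. They form a long sequence because $\phi$ is uniformly continuous. Their radial projections are therefore connected subsets of $\T$ with lengths bounded below. Along a subsequence, these contain a common arc.
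\end{proof}

\begin{lemma}\label{L:inv}
Suppose that the components of $\bdy\OM$ are locally connected.
\begin{itemize}
\item[(a)] If $h\in\Homeo$ and $\phi,\phi_1$ are charts at $K$ and $h(K)$, then $\phi_1^{-1}\circ h\circ\phi$ extends to a homeomorphism of $\overline\D$. Conditions F, AF and P are preserved by $\Homeo$.
\item[(b)] Condition~F implies Condition~AF. Condition~AF implies both the hypothesis of Theorem~\ref{T:ext} and Condition~P.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (C2) and (C3), the map $\phi_1^{-1}\circ h\circ\phi$ and its inverse are tame on $\D$, hence uniformly continuous. The extension preserves free points and almost free points. The invariance of Condition~P is clear.

(b) Free points are almost free. Near an almost free point, all but countably many points of $\T$ are radially free. This gives the hypothesis of Theorem~\ref{T:ext}. If Condition~P failed, Lemma~\ref{L:sweep}, applied to a long sequence of distinct components, would give an arc with no radially free point.
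\end{proof}

\subsection{Results on the hyperbolic distance}\label{ss:metric}
Subpaths of $(\lambda,\kappa)$-almost-geodesics are again $(\lambda,\kappa)$-almost-geodesics. So $\OM$ fails to be a visibility domain exactly when, for some $\lambda$ and $\kappa$, a long sequence of $(\lambda,\kappa)$-almost-geodesics leaves $\OM$. The same holds for geodesics. Any such sequence has subpaths whose endpoints subconverge to two distinct \emph{finite} boundary points, so only finite boundary points need to be tested. By \cite[Theorem~1.6]{CGMS} this is also true of visibility in the end compactification. Hence the two definitions agree.

\begin{lemma}\label{L:kernel}
Let compact sets $X_n\subset\Cs$ converge in the Hausdorff distance to a set $X$ with at least three points. Let $V$ be a component of $\Cs\setminus X$, let $o\in V$, and let $V_n$ be the component of $\Cs\setminus X_n$ containing $o$. Then $\koba_{V_n}\to\koba_V$ locally uniformly on $V\times V$. For each $R$, the closed $\koba_{V_n}$-ball of radius $R$ about $o$ lies in $V$ for large $n$.
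\end{lemma}

\begin{proof}
The densities converge locally uniformly on $V$, by Hejhal's theorem \cite{Hej}. We recall the reason. A holomorphic disc that is relatively compact in $V$ lies in $V_n$ for large $n$. Conversely, holomorphic discs in $V_n$ whose centres converge in $V$ subconverge to a disc in $V$, by the theorems of Montel and Hurwitz.

The closed $\koba_V$-ball of radius $2R+1$ about $o$ is compact, and on it the ratio of the densities tends uniformly to $1$. So, for large $n$, a path from $o$ of $\kappa_{V_n}$-length at most $R$ stays in this ball. Both assertions follow.
\end{proof}

\section{Some general results on moving the complement}\label{S:move}

Throughout this section $\OM$ satisfies Condition~P and $\phi$ is a chart at $K$. Put $\A_\delta=\{1-\delta<|z|<1\}$.

A homeomorphism $g$ of $\overline\D$ is \emph{$\eps$-small} if $|g(z)-z|\le\eps$ everywhere and $g$ is the identity outside $\A_\eps$. For such $g$, put $\widehat g=\phi\circ g\circ\phi^{-1}$ off $K$, and let $\widehat g$ be the identity on $K$. Since $\phi$ is uniformly continuous, $\widehat g\in\Homeo$. As $\eps\to0$, the map $\widehat g$ tends to the identity, and it equals the identity outside an arbitrarily small neighbourhood of $K$. The map $\phi$ is also a chart for $\widehat g(\OM)$, with $g(E)$ in place of $E$.

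A sequence of compact subsets of $\D$ is \emph{vanishing} if it is finite, or if both the diameters of its terms and their distances to $\T$ tend to $0$. Homeomorphisms supported in the terms of a vanishing sequence of disjoint closed Jordan discs combine to a homeomorphism of $\overline\D$ that fixes $\T$ pointwise.

\begin{lemma}\label{L:pack}
There is a vanishing sequence of pairwise disjoint closed Jordan discs $\Delta_j\subset\D$, each meeting $E$, whose interiors cover $E$. Moreover, $\rho_G(z,w)\to0$ when $z,w\in G$ tend to the same point of $\T$.
\end{lemma}

\begin{proof}
By Condition~P, (C1) and (C3), only finitely many components of $E$ have diameter above a given positive number. They are compact, so the components meeting $\A_\delta$ are uniformly small as $\delta\to0$.

A component of a compact set has arbitrarily small relatively clopen neighbourhoods. Applying this to $\Cs\setminus\OM$, we find for each component $Y$ of $E$ a compact, relatively open subset of $E$ that contains $Y$ and lies within $\frac12\dist(Y,\T)$ of $Y$. For each $k\ge0$, cover $E\cap\{1-2^{-k}\le|z|\le1-2^{-k-1}\}$ by finitely many of these sets, using only components that meet it. List all the chosen sets, and remove from each its predecessors. This partitions $E$ into a vanishing sequence of compact sets.

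Each of these sets has positive distance from the union of the others. So they have pairwise disjoint compact polygonal neighbourhoods in $\D$ that still form a vanishing sequence. Replace every component of these neighbourhoods by the closed Jordan disc bounded by its outer boundary. The discs form a vanishing sequence, and any two are nested or disjoint. Hence each lies in a maximal one. Keep the maximal discs that meet $E$.

Since $G$ is connected and contains $\bdy\Delta_j$, the set $G\cap\Delta_j$ is connected. If $z,w$ are near a point of $\T$, the segment $[z,w]$ meets finitely many $\Delta_j$, all of them small. Replacing each non-empty $[z,w]\cap\Delta_j$ by $G\cap\Delta_j$ gives a small connected subset of $G$ containing $z$ and $w$.
\end{proof}

\begin{lemma}\label{L:points}
Let $0<\delta<1/16$. Let $(a_j)$ and $(b_j)$ be sequences in $\A_\delta$, each without repetitions, with $|a_j-b_j|<\delta$. If they are infinite, assume that $|a_j|\to1$ and $|a_j-b_j|\to0$. Then there is an $8\delta$-small homeomorphism, equal to the identity outside $\A_\delta$, that sends each $a_j$ to $b_j$.
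\end{lemma}

\begin{proof}
Consider a vanishing sequence of pairwise disjoint segments or circular arcs in $\A_\delta$, each of diameter less than $2\delta$. They have disjoint disc neighbourhoods with the same properties. So a $2\delta$-small homeomorphism, equal to the identity outside $\A_\delta$, moves the first endpoint of each arc to its second endpoint.

We use this four times. Choose $a_j'$ very near $a_j$ with pairwise distinct arguments, and $b_j'$ very near $b_j$ with pairwise distinct moduli. First move $a_j$ to $a_j'$. Next move it radially to the circle $|z|=|b_j'|$. Then move it along the shorter arc of that circle to $b_j'$. Finally move it to $b_j$. At each stage the arcs are pairwise disjoint, form a vanishing sequence, and have diameter less than $2\delta$.
\end{proof}

The next proposition lets us treat $E$, near $\T$, as a discrete set whose points can be repositioned.

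\begin{proposition}\label{P:move}
Let $0<\eps<1$. There are $\delta\in(0,\eps)$ and a set $Z\subset\A_\delta$, with no accumulation point in $\D$ and with $\overline Z\cap\T=\overline E\cap\T$, such that the following holds. Let $b:Z\to\A_\delta$ be injective, with $|b(a)-a|<\delta$, and with $|b(a)-a|\to0$ as $|a|\to1$. Let $W$ be an open set containing $b(Z)$. Then some $\eps$-small homeomorphism $g$ satisfies
\[
b(Z)\subset g(E)\qquad\text{and}\qquad g(E)\cap\A_{\delta/2}\subset W .
\]
\end{proposition}

\begin{proof}
Take the discs of Lemma~\ref{L:pack}. Choose $\delta<\eps/16$ so that each $\Delta_j$ meeting $\A_\delta$ has diameter less than $\eps/2$. From now on consider only these discs. Pick $a_j\in E\cap\Delta_j$, and let $Z$ consist of the $a_j$ that lie in $\A_\delta$. Then $Z$ has the stated accumulation set.

Given $b$ and $W$, Lemma~\ref{L:points} provides a homeomorphism $g_1$ that agrees with $b$ on $Z$. The open set $W'=W\cup\{|z|<1-\delta/2\}$ contains every $g_1(a_j)$. Identify $(\Delta_j,a_j)$ with $(\overline\D,0)$ by the Schoenflies theorem. For large $N=N(j)$, the map $z\mapsto z|z|^N$ fixes $a_j$ and $\bdy\Delta_j$, and it carries the compact set $E\cap\Delta_j$ into $g_1^{-1}(W')$. These maps combine to a homeomorphism $g_2$. The part of $E$ outside the discs under consideration lies off $\A_\delta$ and is fixed by $g_1$ and $g_2$. So $g=g_1\circ g_2$ has the required properties.
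\end{proof}

\section{Visibility of planar domains}\label{S:vis}

The substitution $t=\exp(-e^s)$ shows that, for any $a>0$ and $\Lambda>1$, condition \eqref{E:test} is equivalent to
\begin{equation}\label{E:sum}
\sum_j\omega\big(\exp(-a\Lambda^j)\big)<\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{T:gauge}(a)}
We start from the device of \cite{BZ17}, which measures time along an almost-geodesic from its point nearest to a base point. Here an upper bound for the distance is available only on a thin set of radii, and we use it to cover that set.

Suppose that a long sequence of $(\lambda,\kappa)$-almost-geodesics leaves $\OM$. Apply Lemma~\ref{L:sweep}, with the chart given by the hypothesis. We obtain an arc $I$ and $(\lambda,\kappa)$-almost-geodesics $\beta_n$ of $G$ that tend uniformly to $\T$ and meet every radius ending in $I$. By countable subadditivity, there is $c\in(0,1/2)$ such that the compact set
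\[
A=\{\zeta\in\T: D(r\zeta,c(1-r))\subset G\text{ for } 1-c\le r<1\}
\]
satisfies $\mathcal H^\omega(A\cap I)>0$. Fix $o\in G$. The set $(1-c)A$ is compact in $G$, and $\kappa_G(r\zeta)\le1/(c(1-r))$ for $\zeta\in A$ and $1-c\le r<1$. Hence, for some constant $M$,
\begin{equation}\label{E:radial}
\koba_G(o,r\zeta)\le M+\frac1c\log\frac1{1-r}\qquad(\zeta\in A,\ 1-c\le r<1).
\end{equation}

Shift the parameter so that $\beta_n(0)$ is a point of $\beta_n$ nearest to $o$. Then
\begin{equation}\label{E:escape}
2\koba_G(o,\beta_n(t))\ge\koba_G(\beta_n(0),\beta_n(t))\ge|t|/\lambda-\kappa .
\end{equation}
Put $d_n=-\log(1-|\beta_n|)$ and $R_n=\min d_n$, so that $R_n\to\infty$. We take $n$ so large that $|\beta_n|\ge1-c$. Since $\kappa_G\ge\kappa_\D$, we have $|\beta_n'|\le2\lambda e^{-d_n}$. Thus $d_n$ is $2\lambda$-Lipschitz, and the radial projection $\beta_n/|\beta_n|$ has speed at most $4\lambda e^{-d_n}$.

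Let $T_n$ be the set of times at which this projection lies in $A$. By \eqref{E:radial} and \eqref{E:escape}, we have $d_n(t)\ge c(|t|/(2\lambda)-\kappa/2-M)$ on $T_n$. Averaging this with $d_n\ge R_n$ gives, for large $n$,
\[
d_n(t)\ge a(|t|+R_n)\quad(t\in T_n),\qquad\text{where } a=c/(4\lambda).
\]

Let $\Lambda=1+a/(4\lambda)$. Cut the parameter interval into the pieces
\[
\{t:\ \pm t\ge0,\ \Lambda^j\le|t|+R_n\le\Lambda^{j+1}\}.
\]
There are at most two pieces of index $j$, each of length at most $a\Lambda^j/(4\lambda)$. Only indices $j\ge j_n$ occur, where $j_n\to\infty$. If a piece of index $j$ meets $T_n$, the Lipschitz bound gives $d_n\ge a\Lambda^j/2$ on the whole piece. For large $n$, its radial projection then has length at most
\[
a\Lambda^j\exp(-a\Lambda^j/2)\le\exp(-a\Lambda^j/4).
\]
The projections of these pieces cover $A\cap I$. By \eqref{E:sum},
\[
\mathcal H^\omega(A\cap I)\le\lim_{n\to\infty}2\sum_{j\ge j_n}\omega\big(\exp(-a\Lambda^j/4)\big)=0,
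\]
a contradiction.\qed

\subsection{Proof of Theorem~\ref{T:gauge}(b)}
We remove a discrete set from the upper half-plane $\HH$. A chart at the closed lower half-plane is a M\"obius map, which preserves angles and is locally bi-Lipschitz. So it suffices to find a vertical cone in the domain at enough points of $\R$.
\smallskip

\noindent{\bf The intervals.} Put $l_j=\exp(-2^j)$. Then $\sum\omega(l_j)=\infty$. Near $0$, the function $\omega(t)/t$ is non-increasing and $\omega(t)/\sqrt t$ has a positive lower bound. Fix a large integer $q_0$. Given $q_{n-1}$, put $\theta_n=l_{q_{n-1}}/(2\omega(l_{q_{n-1}}))$, and choose $p_n>q_{n-1}$ such that
\begin{equation}\label{E:cells}
100\,l_j\le l_j^{2/3}\le\theta_n\omega(l_j)\le l_{q_{n-1}}/100\qquad(j\ge p_n).
\end{equation}
Starting at $0$ and going to the right, lay down adjacent intervals $J_j$ of length $\theta_n\omega(l_j)$, for $j=p_n,\dots,q_n$, stopping as soon as $[0,1]$ is covered. Let $c_j$ be the midpoint of $J_j$, and let $I_j$ be the closed interval of length $l_j$ centred at $c_j$. Put $S_n=\bigcup_{j=p_n}^{q_n}I_j$ and $S=\bigcup_m\bigcap_{n\ge m}S_n$.
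\smallskip

\noindent{\bf Claim 1.} $S$ has positive $\mathcal H^\omega$-measure in every subinterval of $[0,1]$.
\smallskip

\noindent Such a subinterval contains some $I_i$; give it mass $\omega(l_i)$. The \emph{children} of an interval $I_i$ are the intervals $I_j$ of the next generation with $J_j\subset I_i$. These $J_j$ cover at least half of $I_i$. Divide the mass of each interval among its children in proportion to $|J_j|$. This defines a measure $\nu$ carried by $S$. By induction and the choice of $\theta_n$,
\[
\nu(I_j)\le2\omega(l_i)|J_j|/l_i\le\omega(l_j)
\]
whenever $I_j$ is a child of $I_i$. In particular, $\nu$ has no atoms.

Let $B$ be an interval with $\nu(B)>0$, and let $I_i$ be the smallest interval of the construction containing $B\cap\operatorname{supp}\nu$. Then $B$ meets at least two children of $I_i$. So $|B\cap J_j|\ge|J_j|/3$ for every child $I_j$ that $B$ meets. Therefore $\nu(B)\le6\omega(l_i)|B\cap I_i|/l_i\le6\omega(|B|)$. The mass distribution principle proves the claim.\hfill$\blacktriangleleft$
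\smallskip

\noindent{\bf The domain.} For $x\in[c_{p_n},c_{q_n}]$ put $\psi_n(x)=\min_{p_n\le j\le q_n}|x-c_j|$. Let $D_j=\overline{D(c_j,4l_j)}$. Let $\Gamma_n$ be the graph of $2\psi_n$ with the interiors of the discs $D_j$, $p_n\le j\le q_n$, removed. Let $\gamma_n$ be the graph of $\psi_n$, with its part inside each disc $D(c_j,l_j)$ replaced by an upper arc of the boundary circle. It runs from $u_{p_n}$ to $u_{q_n}$ through the points $u_j=c_j+\mathrm{i}\,l_j$. We write $\ell$ for length along $\gamma_n$ in the metric $\kappa_\HH=1/(2\operatorname{Im}z)$.

Both $\Gamma_n$ and $\gamma_n$ lie between the heights $l_{q_n}/2$ and $l_{q_{n-1}}/100$. For $z\in\gamma_n$, the disc $D(z,\operatorname{Im}z/10)$ therefore misses $\Gamma_m$ for $m\ne n$. It also misses $\Gamma_n$, since it lies either under the graph of $2\psi_n$ or inside some $D_j$.

By Lemma~\ref{L:kernel}, there is a finite set $P_n\subset\Gamma_n$ so dense that the closed $\koba_{\HH\setminus P_n}$-ball of radius $40\,\ell(\gamma_n)$ about $u_{p_n}$ misses $\Gamma_n$. Put $\OM=\HH\setminus\bigcup_nP_n$. Then $\kappa_\OM\le20\kappa_\HH$ on $\gamma_n$. Consequently, a geodesic of $\OM$ joining two points of $\gamma_n$ misses $\Gamma_n$.

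Let $\xi\in I_j\subset S_n$. If a point $x+\mathrm{i}y\in\Gamma_n$ satisfied $|x-\xi|<y/4$, then $y/2\le|x-c_j|<y/4+l_j/2$. The point would then lie in the interior of $D_j$, which is impossible. So at every point of $S$, a truncated cone $\{|x-\xi|<y/4\}$ lies in $\OM$. The punctures accumulate only on $[0,1]$. By Claim~1, the domain $\OM$ satisfies the hypotheses of (a) other than \eqref{E:test}.

The sequence $(\gamma_n)$ is long and leaves $\OM$. The next claim shows that, when parametrized by $\ell$, it consists of almost-geodesics with fixed constants. This will finish the proof. The letter $C$ denotes absolute constants.
\smallskip

\noindent{\bf Claim 2.} $\ell(z,z')\le C\koba_\OM(z,z')+C$ for $z,z'\in\gamma_n$.
\smallskip

\noindent Let $\alpha_j$ be the part of $\gamma_n$ from $u_j$ to $u_{j+1}$. Then $\ell(\alpha_j)\le C2^j$. The function $v(z)=\log(|z-c_j|/|z-c_{j+1}|)$ is $2$-Lipschitz for $\koba_\HH$. On the two straight parts of $\alpha_j$ we have $dv/d\ell\ge1$, and the circular parts have bounded length. Also $v\le v(u_j)+C$ on $D_j$, and $v\ge v(u_{j+1})-C$ on $D_{j+1}$. Hence, for $z,z'\in\alpha_j$ and $k\in\{j,j+1\}$,
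\begin{equation}\label{E:arch}
\ell(z,z')\le C\koba_\HH(z,z')+C,\qquad \ell(z,u_k)\le C\koba_\HH(z,D_k\cap\HH)+C .
\end{equation}
Since $\koba_\OM\ge\koba_\HH$, it remains to treat $z\in\alpha_i$ and $z'\in\alpha_j$ with $i<j$.

A path in $\HH$ that misses $\Gamma_n$ can cross the graph of $2\psi_n$ over $[c_i,c_{i+1}]$ only inside $D_i\cup D_{i+1}$, and likewise for $j$. So a geodesic of $\OM$ from $z$ to $z'$ meets $D_k$ for some $k\in\{i,i+1\}$, and $D_m$ for some $m\in\{j,j+1\}$. If $k=m$, the second inequality in \eqref{E:arch}, applied to $z$ and to $z'$, proves the claim. If $k\ne m$, the geodesic crosses the half-annulus $4l_m\le|w-c_m|\le|J_m|/2$. By \eqref{E:cells}, its length is then at least
\[
\tfrac12\log\big(|J_m|/(8l_m)\big)\ge2^j/6-C,
\]
whereas $\ell(z,z')\le\sum_{s\le j}C2^s\le 2C\,2^j$.\hfill$\blacktriangleleft$\qed

\subsection{Proof of Theorem~\ref{T:main}}
Free points are conically free, and they form an open set. So (i) follows from Lemma~\ref{L:inv} and Theorem~\ref{T:gauge}(a) with $\omega(t)=t$.

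For (iii), it suffices to show that a geodesic visibility domain $\OM$ satisfies Condition~P (compare \cite[Lemma~3.4]{CGMS}). Fix $o\in\OM$ and $\eps>0$. There is a compact set $L\subset\OM$ containing $o$ that meets every geodesic of diameter at least $\eps$. Following a geodesic from any $z\in\OM$ towards $o$ until it first meets $L$, we get $\rho_\OM(z,L)\le\eps$. As $L$ is compact for $\rho_\OM$, the space $(\OM,\rho_\OM)$ is totally bounded. Now apply Result~\ref{R:LY}.

Part (ii) follows from the next two propositions. The first, applied to each homeomorphic image of $\OM$ and combined with Theorem~\ref{T:gauge}(a), gives density. The second gives meagreness.

\begin{proposition}\label{P:dense}
If $\OM$ satisfies Condition~P, there is $h\in\Homeo$, arbitrarily close to the identity, such that each non-degenerate complementary component of $h(\OM)$ has a chart in which almost every point of $\T$ is conically free.
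\end{proposition}

\begin{proof}
First consider one component $K$ with a chart $\phi$. Given $\eps$, take $\delta$ and $Z=\{a_j\}$ from Proposition~\ref{P:move}. Move each $a_j$ radially outwards to a point $b_j$ with $1-|b_j|\le2^{-j}$, keeping the $b_j$ distinct. Let $W=\bigcup_jD(b_j,(1-|b_j|)/2)$.

If $D(r\zeta,(1-r)/2)$ meets the $j$th disc of $W$, then $|\zeta-b_j|\le5(1-|b_j|)$. By the Borel--Cantelli lemma, almost every $\zeta\in\T$ satisfies this inequality for only finitely many $j$. For such $\zeta$, the disc $D(r\zeta,(1-r)/2)$ misses $W$ when $r$ is close to $1$.

Let $g$ be given by Proposition~\ref{P:move}, and put
\[
T=K\cup\phi\big(\overline{\A_{\delta/4}}\setminus W\big).
\]
Then $T$ is compact and $T\setminus K\subset\widehat g(\OM)$. For \emph{any} domain that contains $T\setminus K$ and has $K$ as a complementary component, almost every point is conically free in the chart $\phi$.

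Now list the non-degenerate complementary components of $\OM$ as $K_1,K_2,\dots$, and let $h_0$ be the identity. Apply the construction to the component $K_n'=h_{n-1}(K_n)$ of the complement of $h_{n-1}(\OM)$. This gives $\widehat g_n$ and $T_n$. Put $h_n=\widehat g_n\circ h_{n-1}$.

We require that $\widehat g_n$ fix $T_1,\dots,T_{n-1}$ pointwise. This is possible: by induction, $T_i\subset h_{n-1}(\OM\cup K_i)$ for $i<n$, so these compact sets miss $K_n'$, and it suffices to take $\eps$ small. Taking $\eps$ smaller still, we make $h_n$ as close as we wish to $h_{n-1}$ in the complete metric of $\Homeo$. So we can arrange that $h_n$ converges to some $h\in\Homeo$ close to the identity. (If the list is finite, the process stops.) The map $h\circ h_n^{-1}$ fixes $T_n$ pointwise. Hence $h(K_n)=K_n'$ and $T_n\setminus K_n'\subset h(\OM)$ for every $n$.
\end{proof}

\begin{proposition}
If $\OM$ satisfies Condition~P but not Condition~F, then for all $h$ in a dense $G_\delta$ subset of $\Homeo$, the domain $h(\OM)$ is not a geodesic visibility domain.
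\end{proposition}

\begin{proof}
In some chart, at a component $K$, there is a closed arc of non-free points. By (C2), it has two interior points with distinct images $p,q\in\bdy K$. Let $(L_m)$ be a compact exhaustion of $\OM$. Let $\mathcal O_m$ be the set of $h\in\Homeo$ for which there are $x,y\in h(\OM)$ with
\[
\sigma(x,h(p))<\tfrac1m,\qquad\sigma(y,h(q))<\tfrac1m,\qquad
\koba_{h(\OM)}(x,y)<\koba_{h(\OM)}(x,h(L_m)).
\]
A geodesic joining such $x$ and $y$ misses $h(L_m)$. So geodesic visibility fails for every $h\in\bigcap_m\mathcal O_m$. Each $\mathcal O_m$ is open by Lemma~\ref{L:kernel}. By Baire's theorem, it remains to show that $\mathcal O_m$ is dense.

Fix $h_0\in\Homeo$, and work in a chart $\phi$ of $h_0(\OM)$ at $h_0(K)$. By Lemma~\ref{L:inv}(a), there is a closed arc $I\subset\overline E$ with interior points $\zeta_1,\zeta_2$ that $\phi$ maps to $h_0(p),h_0(q)$. Let $\eps$ be so small that $L=\phi^{-1}(h_0(L_m))$ misses $\A_\eps$. Take $\delta$ and $Z$ from Proposition~\ref{P:move}. Put
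\[
V=\{r\zeta:\ \zeta\in\operatorname{int}I,\ 1-\delta/3<r<1-\delta/5\},\qquad z_k=(1-\delta/4)\zeta_k\quad(k=1,2).
\]
Choose a domain $U\Subset V$ containing $z_1$ and $z_2$. By Lemma~\ref{L:kernel}, there is a finite set $P\subset\bdy V$ such that
\begin{equation}\label{E:wall}
\koba_{\Cs\setminus P}(z_1,z)>\koba_U(z_1,z_2)\qquad(z\notin V\cup P).
\end{equation}

We now move $E$ so that it contains $P$ and misses $U$. Since $I\subset\overline Z$, we can choose distinct points $a_w\in Z$, for $w\in P$, with $a_w$ within $\delta/2$ of $w/|w|$. Put $b(a_w)=w$. Let $b$ move the finitely many other points of $Z\cap\overline V$ radially to distinct points of $\A_{\delta/5}\setminus Z$. Let $b$ fix the rest of $Z$. Proposition~\ref{P:move}, with $W=\C\setminus\overline U$, gives an $\eps$-small $g$ such that $G'=\D\setminus g(E)$ satisfies
\[
U\subset G'\subset\Cs\setminus P .
\]
The map $g$ fixes $L$, and $L$ misses $\overline V$. So \eqref{E:wall} gives $\koba_{G'}(z_1,z_2)<\koba_{G'}(z_1,L)$. For small $\eps$, the points $x=\phi(z_1)$ and $y=\phi(z_2)$ show that $\widehat g\circ h_0\in\mathcal O_m$. As $\eps\to0$, these maps tend to $h_0$.
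\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\subsection{Condition F and the hypothesis of Result~\ref{R:CGMS}}

\begin{proposition}\label{P:compare}
Let $\OM\subset\C$ be a hyperbolic domain. The hypothesis of Result~\ref{R:CGMS} implies Condition~F. The converse holds if every component of $\bdy\OM$ is a point or a Jordan curve.
\end{proposition}

\begin{proof}
Assume the hypothesis. Let $K$ be a non-degenerate complementary component, and let $p\in\bdy K\setminus(S\cup\{\infty\})$. A connected neighbourhood of $p$ in $\bdy\OM$ lies in $\bdy K$. So $\bdy K$ is locally connected at $p$, and some disc about $p$ meets no other complementary component. By \cite[Lemma~4.5]{CGMS}, the boundary of a hyperbolic simply connected domain is locally connected if it is so at all finite points outside a totally disconnected set. Thus $\bdy K$ is locally connected. A chart would map an arc of non-free points onto a non-degenerate continuum in $S\cup\{\infty\}$. This is impossible, since such a continuum has a non-degenerate subcontinuum missing $\infty$.

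For the converse, note that each chart now extends to a homeomorphism of the closures. Let $S$ consist of the finite boundary points that are point components or images of non-free points. A connected subset of $S$ lies in a single boundary component, so by Condition~F it has at most one point. Near any other finite boundary point, $\bdy\OM$ coincides with a Jordan curve.
\end{proof}

\section{Extension of biholomorphisms between planar domains}\label{S:ext}

\subsection{Proof of Theorem~\ref{T:ext}}
We use the classical length--area argument for Koebe arcs, on the free radii. Suppose that $f$ is not tame. Then there are paths $\alpha_n$ in $D$, shrinking to a point $p$, such that $(f(\alpha_n))$ is long. By continuity, $p\in\bdy D$. So $(f(\alpha_n))$ leaves $\OM$. After a rotation of the sphere, we may assume that $p=0$.

Take $\phi$ and $I$ from Lemma~\ref{L:sweep}, with the chart given by the hypothesis. Put $u=f^{-1}\circ\phi$ on $G$. There are $r_0\in(1/2,1)$ and a compact set $A\subset I$ of positive length $|A|$ such that $r\zeta\in G$ for all $\zeta\in A$ and $r_0\le r<1$. Since $u$ omits $0$, there is $\eta>0$ with $|u|\ge\eta$ on $r_0A$. Lemma~\ref{L:sweep} gives $\liminf_{r\to1}|u(r\zeta)|=0$ for each $\zeta\in A$.

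Let $0<s<\eta$. On each of these radii, $|u|$ takes all values between $s$ and $\eta$. Integrating over $A$, and then using the Cauchy--Schwarz inequality and the injectivity of $u$, we get
\[
|A|\log\frac\eta s\le2\iint_{\{s<|u|<\eta\}}\frac{|u'|}{|u|}\,dx\,dy
\le2\sqrt\pi\Big(2\pi\log\frac\eta s\Big)^{1/2}.
\]
This is false for small $s$. So $f$ is tame. The last assertion follows from Result~\ref{R:LY}.\qed

\subsection{Two constructions}

\begin{lemma}\label{L:open}
If $\OM$ satisfies Condition~P, there is a tame biholomorphism from $\OM$ onto a generalized Jordan domain.
\end{lemma}

\begin{proof}
Let $(M,\rho)$ be the completion of $(\OM,\rho_\OM)$; it is compact. The inclusion of $\OM$ extends to a continuous map $F_0:M\to\Cs$, which takes $M\setminus\OM$ into $\bdy\OM$. For a complementary component $K$, put $M_K=F_0^{-1}(K)$.

If $K$ lies in a small open spherical disc $B$, then (C4) gives a closed Jordan disc $\Delta\subset B$ with $K\subset\Delta$ and $\bdy\Delta\subset\OM$. As $\OM\cap\Delta$ is connected, $\diam_\rho M_K\le\diam B$. So $M_K$ is a point when $K$ is a point. Also, if $K_1,K_2,\dots$ are the non-degenerate components, then $\diam_\rho M_{K_n}\to0$.

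We construct continuous maps $F_n:M\to\Cs$ such that:
\begin{enumerate}
\item $F_n|_\OM$ is a tame biholomorphism onto a domain $\OM_n$, with tame inverse;
\item there is a bijection $K\mapsto K^{(n)}$ between the complementary components of $\OM$ and of $\OM_n$, preserving non-degeneracy, with $F_n(M_K)\subset K^{(n)}$;
\item $F_n$ is injective on each of $M_{K_1},\dots,M_{K_n}$.
\end{enumerate}
Suppose that $F_{n-1}$ is given. By (1), $\OM_{n-1}$ satisfies Condition~P. Let $\phi$ be a chart at $K_n^{(n-1)}$. For $r<1$, put $f(z)=\phi(r\phi^{-1}(z))$. By (C2) and (C3), both $f$ and $f^{-1}$ are tame, and $f$ tends uniformly to the identity as $r\to1$. Let $F_n$ be the continuous extension of $f\circ F_{n-1}|_\OM$ to $M$.

The complementary components of $\OM_n$ are $\Cs\setminus\phi(r\D)$ and the $f$-images of the other complementary components of $\OM_{n-1}$. Off $M_{K_n}$ we have $F_n=f\circ F_{n-1}$, while $F_n(M_{K_n})\subset\phi(r\T)$. So only the injectivity on $M_{K_n}$ needs proof. Suppose that $z_i,w_i\in\OM$ tend to points of $M_{K_n}$ with the same image. Then $\phi^{-1}(F_{n-1}(z_i))$ and $\phi^{-1}(F_{n-1}(w_i))$ tend to the same point of $\T$. By Lemma~\ref{L:pack} and (1), $\rho(z_i,w_i)\to0$. So the two points coincide.

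Put $\eps_n=1/n+\sup_{j>n}\diam_\rho M_{K_j}$. By (2), (3) and compactness, there is $\eta_n>0$ such that $\sigma(F_n(x),F_n(y))\ge3\eta_n$ whenever $\rho(x,y)\ge\eps_n$. At step $m$, choose $r$ so that
\[
\sup\sigma(F_m,F_{m-1})\le2^{-m}\min\{1,\eta_1,\dots,\eta_{m-1}\}.
\]
Then $F_n$ converges uniformly to an injective map $F$, holomorphic on $\OM$. (If there are finitely many $K_n$, let $F$ be the last map.) Since $M$ is compact, $F$ and $F^{-1}$ are uniformly continuous between $\rho$ and $\sigma$. So $F|_\OM$ is tame, and $\rho_{F(\OM)}$ is uniformly equivalent to $\sigma$. By Result~\ref{R:LY}, $F(\OM)$ is a generalized Jordan domain.
\end{proof}

Gehring and Martio \cite[Theorem~4.1]{GM} showed that a conformal map can collapse a boundary circle on which a large totally disconnected set accumulates. We need a version for an arc.

\begin{lemma}\label{L:collapse}
Let $I\subsetneq\T$ be a closed arc and $\delta>0$. There exist
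\begin{itemize}
\item a vanishing sequence of disjoint closed Jordan discs $R_j\subset\D$, each of diameter less than $\delta$ and within $\delta/2$ of $I$, with $\dist(R_j,I)\to0$;
\item Cantor sets $C_j\subset\operatorname{int}R_j$;
\item a homeomorphism $\Theta$ of $\D$, holomorphic off $\bigcup_jC_j$, that extends continuously to $\overline\D$ and is constant on $I$.
\end{itemize}
\end{lemma}

\begin{proof}
By a conformal map, we may replace the source disc by $Q=(0,1)^2$ and $I$ by the bottom side. For $k\ge k_0$, choose a Cantor set $B_k\subset(2^{-k-1},2^{-k})$ of positive length. Put $\tau_k=|B_k|/k$, and choose a Cantor set $A_k\subset(0,1)$ with $|A_k|\ge1-\tau_k$. Split $A_k\times B_k$ into finitely many Cantor sets lying in the interiors of disjoint closed rectangles, each of diameter less than $1/k$ and contained in $(0,1)\times(2^{-k-1},2^{-k})$. For large $k_0$, these are the required $C_j$ and $R_j$.

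Let $\mu=(\tau_k-1)/(\tau_k+1)$ on $A_k\times B_k$, and $\mu=0$ elsewhere. By the measurable Riemann mapping theorem and uniformization, there is a locally quasiconformal homeomorphism $\Theta$ of $Q$ onto $\D$ or $\C$ with Beltrami coefficient $\mu$. The image is $\D$, since otherwise $1/\Theta$ would be holomorphic near the top side and would tend to $0$ along it.

Let $J$ be the Jacobian of $\Theta$. Almost everywhere, $|\Theta_x|^2=\tau_kJ$ on $A_k\times B_k$, and $|\Theta_x|^2=J$ off these sets. For almost every $y\in B_k$, the Cauchy--Schwarz inequality gives
\[
\Big(\int_0^1|\Theta_x(x,y)|\,dx\Big)^2\le2\tau_k\int_0^1J(x,y)\,dx .
\]
Integrating over $B_k$, we find a horizontal crosscut of $Q$, at a height in $B_k$, whose image has length at most $\sqrt{2\pi/k}$. Near a boundary point off the closed bottom side, $\Theta$ is holomorphic. There the usual length--area estimate gives small circular crosscuts with arbitrarily short images.

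If the image of a crosscut has small length $t$, then it lies in a disc of radius $t$ centred on $\T$. So does the part of $\D$ that it separates from $0$. Hence $\Theta$ has a limit at every point of $\bdy Q$, and the limit is constant on the bottom side.
\end{proof}

\subsection{Proof of Theorem~\ref{T:exttop}}
By Lemma~\ref{L:open}, a domain that satisfies Condition~P and the hypothesis of Theorem~\ref{T:ext} has the Carath\'eodory property. With Lemma~\ref{L:inv}, this proves (i). With Proposition~\ref{P:dense}, it proves that $\mathcal C(\OM)$ is dense in case (ii). A domain with the Carath\'eodory property is a tame image of a generalized Jordan domain, so it satisfies Condition~P. This proves (iii).

Now let $\OM$ satisfy Condition~P but not Condition~AF. By Lemma~\ref{L:inv}, it remains to find $h\notin\mathcal C(\OM)$ arbitrarily close to the identity. In some chart $\phi$ there is a closed arc $I\subsetneq\T$ with no almost free point. All but countably many points of $E$ are condensation points of $E$. So the condensation points accumulate at every point of $I$.

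Apply Lemma~\ref{L:collapse} with a small $\delta$, and pick $b_j\in\operatorname{int}R_j$. Choose distinct condensation points $a_j\in E\cap\A_\delta$ with $|a_j-b_j|<\delta$ and $|a_j-b_j|\to0$. Lemma~\ref{L:points} gives $g_1$ with $g_1(a_j)=b_j$. The set $g_1(E)\cap\operatorname{int}R_j$ is uncountable and locally compact, so it contains a Cantor set. Any two Cantor sets in the interior of a closed Jordan disc are related by a homeomorphism of the disc that fixes its boundary (see \cite[Chapter~13]{Moise}). Composing $g_1$ with such homeomorphisms, we obtain a $9\delta$-small $g$ with $\bigcup_jC_j\subset g(E)$.

Put $h=\widehat g$ and $G'=\D\setminus g(E)$. The map $\Theta\circ\phi^{-1}$ is a tame biholomorphism on $h(\OM)$, so its image $\Theta(G')$ satisfies Condition~P. By Lemma~\ref{L:open}, there is a tame biholomorphism $F$ from $\Theta(G')$ onto a generalized Jordan domain $D$. Consider the biholomorphism
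\[
f=\phi\circ\Theta^{-1}\circ F^{-1}:D\to h(\OM).
\]
Choose $\zeta_1,\zeta_2\in I$ with $\phi(\zeta_1)\ne\phi(\zeta_2)$. By (C4), the domain $G'$ contains Jordan curves that surround $0$ and tend uniformly to $\T$. They have subarcs $\beta_n$ that tend uniformly to $I$ and whose endpoints tend to $\zeta_1$ and $\zeta_2$. Then $\diam\Theta(\beta_n)\to0$, and hence $\diam F(\Theta(\beta_n))\to0$. But the $f$-images of these sets are the sets $\phi(\beta_n)$, which form a long sequence. So $f$ has no continuous extension to $\overline D$.\qed

\subsection{Comparison with earlier extension results}
Theorem~\ref{T:ext} recovers the extension in \cite[Theorem~1.15]{CGMS}. The hypothesis on the target there implies ours, by Proposition~\ref{P:compare} and Lemma~\ref{L:inv}. By \cite[Proposition~4.14]{CGMS}, the hypothesis on the source $D$ implies that $\rho_D(z,w)\to0$ when $z,w$ tend to the same finite boundary point.

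This last property alone suffices. Indeed, for each $R$, every finite point of $\overline D$ with $|z|>R$ then has a neighbourhood that meets exactly one component of $D\cap\{|z|>R\}$. It follows that a sequence in $D$ converging to an end eventually stays in one such component. So every sequence in $D$ that converges in the end compactification is $\rho_D$-Cauchy. Its image under the tame map $f$ is $\rho_\OM$-Cauchy. The image therefore either converges in $\C$ or, for each $R$, eventually stays in one component of $\OM\cap\{|z|>R\}$. In both cases it converges in the end compactification of $\OM$.

The extension theorems of Luo--Yao \cite{LY} and Ntalampekos \cite{Nt} assume metric conditions, such as summability of the diameters of the boundary components, or fatness. We do not claim that our results contain theirs. Theorem~\ref{T:exttop} shows that, for generalized Jordan sources, no topological hypothesis on the target can go beyond Condition~AF.

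\section{Examples}

\begin{example}\label{X:disc}
Let $Z=\{b_j\}\subset\D$ satisfy $\sum(1-|b_j|)<\infty$ and accumulate at every point of $\T$. Put $\OM=\D\setminus Z$. The Borel--Cantelli argument in the proof of Proposition~\ref{P:dense} shows that almost every point of $\T$ is conically free. So $\OM$ is a visibility domain. However, $\bdy\OM$ is not locally connected at any point of $\T$. Hence the converse of Result~\ref{R:CGMS} is false.

This domain satisfies Condition~AF but not Condition~F. So every homeomorphic image $h(\OM)$ has the Carath\'eodory property, while a generic one is not even a geodesic visibility domain.
\end{example}

\begin{example}\label{X:tree}
Let $(n,j)$ range over the pairs of integers with $n\ge1$, $j$ odd and $0<j<2^n$. Put
\[
K=[0,1]\cup\bigcup_{n,j}\{j2^{-n}+\mathrm{i}y:|y|\le2^{-n}\},\qquad
Z=\bigcup_{n,j}\{j2^{-n}+\mathrm{i}\,2^{1-n}\},
\]
and $\OM=\C\setminus(K\cup Z)$. The accumulation set of $Z$ is $[0,1]$. So $\bdy\OM$ is not locally connected at any point of this segment, and Result~\ref{R:CGMS} does not apply.

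The continuum $K$ is locally connected, and a chart $\phi$ at $K$ maps every non-free point into $[0,1]$. Suppose that an arc consisted of non-free points. By Schwarz reflection, $\phi$ would extend holomorphically across it. Near a point of the arc where $\phi'\ne0$, the image $\phi(\D)$ would contain an open half-disc whose diameter lies in $[0,1]$. But every such half-disc meets $K$. Hence $\OM$ satisfies Condition~F, and $h(\OM)$ is a visibility domain for every $h\in\Homeo$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BZ17} G.~Bharali and A.~Zimmer, \emph{Goldilocks domains, a weak notion of visibility, and applications}, Adv. Math. \textbf{310} (2017), 377--425.

\bibitem{BZ23} G.~Bharali and A.~Zimmer, \emph{Unbounded visibility domains, the end compactification, and applications}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2206.13869.

\bibitem{BNT} F.~Bracci, N.~Nikolov and P.~J.~Thomas, \emph{Visibility of Kobayashi geodesics in convex domains and related properties}, Math. Z. \textbf{301} (2022); arXiv:2101.04159.

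\bibitem{CGMS} V.~S.~Chandel, S.~Gorai, A.~Maitra and A.~D.~Sarkar, \emph{Visibility property in one and several variables and its applications}, arXiv:2406.15298 (2024).

\bibitem{EO} P.~Eberlein and B.~O'Neill, \emph{Visibility manifolds}, Pacific J. Math. \textbf{46} (1973), 45--109.

\bibitem{GM} F.~W.~Gehring and O.~Martio, \emph{Quasiextremal distance domains and extension of quasiconformal mappings}, J. Analyse Math. \textbf{45} (1985), 181--206.

\bibitem{Hej} D.~A.~Hejhal, \emph{Universal covering maps for variable regions}, Math. Z. \textbf{137} (1974), 7--20.

\bibitem{LY} J.~Luo and X.-T.~Yao, \emph{On continuous extension of conformal homeomorphisms of infinitely connected planar domains}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2002.08644.

\bibitem{Moise} E.~E.~Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Springer, 1977.

\bibitem{Nt} D.~Ntalampekos, \emph{Rigidity and continuous extension for conformal maps of circle domains}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2210.04740.

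\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{RS} N.~Rawat and A.~D.~Sarkar, \emph{An intrinsic notion of visibility and classification of planar Denjoy--Wolff domains}, arXiv:2610.25815 (2026).

\bibitem{Why} G.~T.~Whyburn, \emph{Analytic Topology}, American Mathematical Society, 1942.

\end{thebibliography}

\end{document}
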